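\documentclass[10pt]{amsart}

\usepackage{a4wide}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{inttheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Free}{Free}
\newcommand{\A}{\mathscr{A}}
\newcommand{\NA}{\mathscr{N\!\!A}}

\title{A short proof of the presentation theorem in higher Koszul duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dotsenko and Vallette described the Koszul dual of an $N$-homogeneous algebra by generators and relations, as an algebra with one binary and one $N$-ary operation. Their proof goes through an infinite Gr\"obner basis of an operad. We derive the theorem directly from the defining identities, in about a page.
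\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Since the work of Priddy \cite{Priddy70}, it has been known that the Yoneda algebra of a quadratic Koszul algebra $T(V)/(R)$ can be read off from its presentation: the generators are $V^*$ and the relations are $R^\bot$. Berger \cite{Berger01} extended the Koszul property to algebras $A=T(V)/(R)$ with relations of a single weight $N>2$. For these, the role of the dual is played by the part $A^!$ of $T(V^*)/(R^\bot)$ that lies in weights congruent to $0$ or $1$ modulo~$N$. He and Lu \cite{HeLu05} showed that, when $A$ is Koszul in Berger's sense, its Yoneda $\A_\infty$-algebra is $A^!$ with just two operations, a product $\mu_2$ and an $N$-ary operation~$\mu_N$.

Dotsenko and Vallette \cite{DV13} found a category in which $A^!$ has a presentation as simple as Priddy's. Its objects, the $\NA_{2,N}$-algebras, are the $\A_\infty$-algebras whose only operations are $\mu_2$ and $\mu_N$, and in which every substitution of $\mu_N$ into itself is zero. Their main result \cite[Thm.~4.1]{DV13}, which needs no Koszul hypothesis, reads as follows.

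\begin{inttheorem}[\ref{thm:main}]
For every finite-dimensional space $V$ and every subspace $R\subset V^{\otimes N}$, the Koszul dual of $A=T(V)/(R)$ is given, as an $\NA_{2,N}$-algebra, by
$$
A^!\cong\Free_{\NA_{2,N}}(V^*)/(\mu_2(V^*,V^*),\mu_N(R^\bot)).
$$
\end{inttheorem}

The only earlier proof known to us is the original one. It sets up Gr\"obner bases for non-symmetric operads and their algebras \cite[Sec.~2]{DV13}, computes an infinite Gr\"obner basis of the operad $\NA_{2,N}$ by reducing several families of S-polynomials \cite[Thm.~3.1]{DV13}, and makes a second Gr\"obner computation for the algebra with $R^\bot=0$ \cite[Lemma~4.1]{DV13}. That method also describes the operad itself, which we do not attempt. The purpose of this note is to show that the theorem can be proved without any of these steps.

\medskip

The argument consists of three observations. Put $W=V^*$ and $P=\mu_N(W,\ldots,W)$, and suppose first that $R^\bot=0$. The identity that links $\mu_2$ and $\mu_N$ has $N+2$ terms, but only two remain if all its arguments lie in $W$, or if one of them lies in~$P$. It follows that the presented algebra is spanned by the products $P^k$ and $P^kW$. Next, mapping these products to the tensor algebra shows that they satisfy no hidden relations, so there are no overlaps of rewriting rules to check. Finally, a relation from $R^\bot$ that sits anywhere in a word can be absorbed into a neighbouring letter, and this settles the case of general~$R$.

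\medskip

Several ingredients have appeared before. The plan of treating $R^\bot=0$ first comes from \cite{DV13}, where operations are also moved between the slots of $\mu_N$, by means of the Gr\"obner basis. Lemma~\ref{lem:two}(b) is an instance of a standard observation from relative Hochschild cohomology (for that theory, see \cite{Hochschild56,GS86}): a cocycle that vanishes whenever one argument lies in a given subspace is balanced over that subspace. Si and Lu \cite[Sec.~2.2]{SiLu09}, building on \cite{HeLu05}, pull factors out of a higher product one slot at a time, just as we do in Proposition~\ref{prop:span}, and a similar commutation underlies the homogeneous triples of Marcos and Volkov \cite[Sec.~4]{MV17}. In those two works, the vanishing or balancing properties and the factorisation of elements are available beforehand, whereas here they have to be deduced from the presentation. The shape of our spanning set reflects the theorem of Green, Marcos, Mart\'inez-Villa and Zhang \cite{GMMZ04} that the Yoneda algebra of an $N$-Koszul algebra is generated in degrees at most~$2$. No result of these papers is used in the proof.

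\subsection*{Layout}
Section~\ref{sec:recoll} contains the definitions needed to state the theorem. Section~\ref{sec:span} establishes the spanning set, and Section~\ref{sec:present} deduces the presentation from it.

\subsection*{Conventions}
The ground field is arbitrary, and $N\ge3$. The words \emph{even} and \emph{odd} refer to the degree $|a|$ of a homogeneous element, never to its weight. As in \cite{DV13}, $\NA_{2,N}$-algebras have no unit, so the component of weight zero is omitted from~$A^!$. Results of \cite{DV13} are numbered as in its arXiv version.

\section{Recollections}\label{sec:recoll}

\subsection{$\NA_{2,N}$-algebras}
We write $ab$ for $\mu_2(a,b)$ and $[a_1,\ldots,a_N]$ for $\mu_N(a_1,\ldots,a_N)$, and call the latter a \emph{bracket}. Applied to subspaces, these symbols denote linear spans.

\begin{definition}[\cite{DV13}]
An \emph{$\NA_{2,N}$-algebra} consists of a graded vector space, an associative product of degree $0$, and an $N$-linear bracket of degree $2-N$, subject to two conditions. First, a bracket placed in any slot of another gives zero:
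\begin{equation}\label{eq:nested}
[\ldots,[a_1,\ldots,a_N],\ldots]=0.
\end{equation}
Second, for all homogeneous $a_0,\ldots,a_N$,
\begin{equation}\label{eq:cocycle}
(-1)^{N|a_0|}a_0[a_1,\ldots,a_N]+\sum_{i=1}^N(-1)^i[a_0,\ldots,a_{i-1}a_i,\ldots,a_N]+(-1)^{N+1}[a_0,\ldots,a_{N-1}]a_N=0.
\end{equation}
\end{definition}

Formula~\eqref{eq:cocycle} is identity~(1) of \cite{DV13}, multiplied by $(-1)^{N-1}$ and evaluated on elements with the Koszul sign rule. We number its terms $0,1,\ldots,N+1$ from left to right. Note that \emph{$a_j$ is by itself an argument of the bracket in every term except the terms $j$ and $j+1$.}

Morphisms, subalgebras and ideals of $\NA_{2,N}$-algebras are understood with respect to both operations. We write $\Free_{\NA_{2,N}}(W)$ for the free $\NA_{2,N}$-algebra on a vector space $W$ placed in degree~$1$.

\subsection{The Koszul dual algebra}
For a weight graded associative algebra $B=\bigoplus_{m\ge0}B_m$, put
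$$
E(B):=\bigoplus_{k\ge1}B_{kN}\oplus\bigoplus_{k\ge0}B_{kN+1},
$$
with $B_{kN}$ in degree $2k$ and $B_{kN+1}$ in degree $2k+1$. The product of two homogeneous elements of $E(B)$ is zero if both are odd, and is their product in $B$ otherwise. The bracket of $N$ homogeneous elements is their product in $B$ if all are odd, and is zero otherwise. The following fact is known (see \cite{HeLu05} and \cite[Cor.~3.1]{DV13}); we include its verification for completeness.

\begin{proposition}
With these operations, $E(B)$ is an $\NA_{2,N}$-algebra.
\end{proposition}

\begin{proof}
Both $(ab)c$ and $a(bc)$ equal the product in $B$ if at most one factor is odd, and both vanish otherwise. Brackets are even, which gives~\eqref{eq:nested}. In~\eqref{eq:cocycle}, if two or more of the $a_j$ are even, then every bracket has an even argument and vanishes. If $a_j$ is the only even element, just the terms $j$ and $j+1$ remain, with signs $(-1)^j$ and $(-1)^{j+1}$. If all are odd, just the terms $0$ and $N+1$ remain, with signs $(-1)^N$ and $(-1)^{N+1}$. In both cases we get the product of $a_0,\ldots,a_N$ in $B$ twice, with opposite signs.
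\end{proof}

\begin{definition}
Let $A=T(V)/(R)$ with $V$ finite-dimensional and $R\subset V^{\otimes N}$, and let $R^\bot\subset(V^*)^{\otimes N}$ be the annihilator of~$R$. The \emph{Koszul dual} of $A$ is the $\NA_{2,N}$-algebra
$$
A^!:=E\bigl(T(V^*)/(R^\bot)\bigr).
$$
\end{definition}

\section{A spanning set for $\NA_{2,N}$-algebras with square-zero generators}\label{sec:span}

In this section, $D$ is any $\NA_{2,N}$-algebra generated by a subspace $W$ of degree $1$ such that $WW=0$. We put $P:=[W,\ldots,W]$; this subspace has degree~$2$.

\begin{lemma}\label{lem:two}\leavevmode
\begin{itemize}
\item[(a)] We have $WP=PW$.
\item[(b)] For $p\in P$, $b_1,\ldots,b_N\in D$ and $1\le j<N$, we have
$$
[pb_1,b_2,\ldots,b_N]=p[b_1,\ldots,b_N],\qquad
[\ldots,b_j,pb_{j+1},\ldots]=[\ldots,b_jp,b_{j+1},\ldots].
$$
\end{itemize}
\end{lemma}

\begin{proof}
(a) Evaluate~\eqref{eq:cocycle} on $x_0,\ldots,x_N\in W$. Since $WW=0$, it becomes
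$$
x_0[x_1,\ldots,x_N]=[x_0,\ldots,x_{N-1}]x_N.
$$
(b) Evaluate~\eqref{eq:cocycle} on $b_1,\ldots,b_j,p,b_{j+1},\ldots,b_N$, where $0\le j<N$, so that $a_j=p$. By~\eqref{eq:nested}, only the terms $j$ and $j+1$ remain, and their signs are opposite. This gives the first formula for $j=0$ and the second for $j>0$.
\end{proof}

\begin{proposition}\label{prop:span}
The algebra $D$ is the sum of the subspaces $W,\ P,\ PW,\ P^2,\ P^2W,\ \ldots$
\end{proposition}

\begin{proof}
Call these subspaces $X_1,X_2,X_3,\ldots$, so that $X_{n+2}=PX_n$, and let $X$ be their sum. Since $X$ contains $W$, it suffices to show that $X$ is closed under both operations. For the product, this follows from $WP=PW$ and $WW=0$.

For the bracket, we prove that $[X_{n_1},\ldots,X_{n_N}]\subset X$ by induction on $n_1+\cdots+n_N$. If every $n_i$ is $1$, this space is~$P$. If some $n_i$ is $2$, it is zero by~\eqref{eq:nested}. Otherwise some $n_i$ is at least~$3$, and $X_{n_i}=PX_{n_i-2}$. By parts (b) and (a) of Lemma~\ref{lem:two}, in this order, a factor $P$ can be moved one slot to the left:
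$$
[\ldots,X_r,PX_s,\ldots]=[\ldots,X_rP,X_s,\ldots]=[\ldots,PX_r,X_s,\ldots].
$$
After $i-1$ such moves it stands at the front of the first slot, and by (b) it comes out of the bracket. Hence, by the induction hypothesis,
\[
[X_{n_1},\ldots,X_{n_N}]=P\,[X_{n_1},\ldots,X_{n_i-2},\ldots,X_{n_N}]\subset PX\subset X.\qedhere
\]
\end{proof}

\section{The presentation of the Koszul dual algebra}\label{sec:present}

The theorem of the introduction is the case $W=V^*$, $S=R^\bot$ of the following statement.

\begin{theorem}\label{thm:main}
For every vector space $W$ and every subspace $S\subset W^{\otimes N}$, the identity of $W$ extends to an isomorphism of $\NA_{2,N}$-algebras
$$
\Free_{\NA_{2,N}}(W)/(\mu_2(W,W),\mu_N(S))\ \cong\ E\bigl(T(W)/(S)\bigr).
$$
\end{theorem}

\begin{proof}
For $m>0$ of the form $kN$ or $kN+1$, define an $m$-linear operation in any $\NA_{2,N}$-algebra by cutting the arguments into blocks of length~$N$:
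\begin{align*}
\langle a_1,\ldots,a_{kN}\rangle&:=[a_1,\ldots,a_N]\cdots[a_{(k-1)N+1},\ldots,a_{kN}],\\
\langle a_1,\ldots,a_{kN+1}\rangle&:=[a_1,\ldots,a_N]\cdots[a_{(k-1)N+1},\ldots,a_{kN}]\,a_{kN+1}.
\end{align*}
In particular, $\langle a_1\rangle=a_1$. In the algebra $E(T(W))$, the definition of the operations gives
\begin{equation}\label{eq:concat}
\langle a_1,\ldots,a_m\rangle=a_1\otimes\cdots\otimes a_m\qquad\text{whenever all the $a_i$ are odd.}
\end{equation}

\smallskip
\noindent\emph{The case $S=0$.}
Let $D:=\Free_{\NA_{2,N}}(W)/(\mu_2(W,W))$. Since $WW=0$ in $E(T(W))$, the identity of $W$ extends to a morphism $\pi\colon D\to E(T(W))$. In the other direction, define a linear map
$$
\sigma\colon E(T(W))\to D,\qquad x_1\otimes\cdots\otimes x_m\mapsto\langle x_1,\ldots,x_m\rangle\qquad(x_1,\ldots,x_m\in W).
$$
It is surjective by Proposition~\ref{prop:span}, and $\pi\sigma=\id$ by~\eqref{eq:concat}. So $\sigma$ is bijective, and its inverse $\pi$ is an isomorphism of $\NA_{2,N}$-algebras.

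\smallskip
\noindent\emph{The general case.}
The isomorphism $\pi$ carries $\mu_N(S)$ onto $S$. It therefore identifies the left-hand side of the theorem with $E(T(W))/J$, where $J$ is the $\NA_{2,N}$-ideal generated by~$S$. It remains to show that $J$ is the kernel $K$ of the surjective morphism $E(T(W))\to E(T(W)/(S))$. As $K$ is an ideal containing $S$, we have $J\subset K$. Conversely, $K$ is spanned by the tensors
$$
z=x_1\otimes\cdots\otimes x_i\otimes s\otimes x_{i+1}\otimes\cdots\otimes x_m
$$
with $s\in S$, $x_1,\ldots,x_m\in W$, $0\le i\le m$ and $m\equiv0,1\pmod N$. If $m=0$, then $z=s\in J$. If $m>0$, we absorb $s$ into a neighbouring letter. Since $s$ is even, for each $x\in W$ the products $xs=x\otimes s$ and $sx=s\otimes x$ are odd elements of~$J$. So~\eqref{eq:concat} gives
$$
z=\langle x_1,\ldots,x_is,\ldots,x_m\rangle\quad\text{if }i>0,\qquad
z=\langle sx_1,x_2,\ldots,x_m\rangle\quad\text{if }i=0.
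$$
In both cases one argument lies in the ideal $J$, and hence so does~$z$.
\end{proof}

Following He and Lu, call an algebra with operations $\mu_2$ and $\mu_N$ \emph{reduced} if products of two odd elements vanish, and so do brackets with an even argument. Identity~\eqref{eq:nested} was introduced in \cite{DV13} as a consequence of this condition. The theorem gives a partial converse.

\begin{corollary}
An $\NA_{2,N}$-algebra generated by a subspace $W$ of degree $1$ is reduced if and only if $WW=0$.
\end{corollary}

\begin{proof}
The condition is necessary because $W$ is odd. If it holds, then by the case $S=0$ of Theorem~\ref{thm:main} the algebra is a graded quotient of $E(T(W))$, which is reduced by construction.
\end{proof}

\begin{thebibliography}{GMMZ04}

\bibitem[Ber01]{Berger01}
R.~Berger, \emph{Koszulity for nonquadratic algebras}, J. Algebra \textbf{239} (2001), 705--734.

\bibitem[DV13]{DV13}
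V.~Dotsenko and B.~Vallette, \emph{Higher Koszul duality for associative algebras}, Glasg. Math. J. \textbf{55} (2013), no.~A, 55--74; arXiv:1201.6509.

\bibitem[GS86]{GS86}
M.~Gerstenhaber and S.~D. Schack, \emph{Relative Hochschild cohomology, rigid algebras, and the Bockstein}, J. Pure Appl. Algebra \textbf{43} (1986), 53--74.

\bibitem[GMMZ04]{GMMZ04}
E.~L. Green, E.~N. Marcos, R.~Mart\'inez-Villa, and P.~Zhang, \emph{$D$-Koszul algebras}, J. Pure Appl. Algebra \textbf{193} (2004), 141--162.

\bibitem[HL05]{HeLu05}
J.-W. He and D.-M. Lu, \emph{Higher Koszul algebras and $A$-infinity algebras}, J. Algebra \textbf{293} (2005), 335--362.

\bibitem[Hoc56]{Hochschild56}
G.~Hochschild, \emph{Relative homological algebra}, Trans. Amer. Math. Soc. \textbf{82} (1956), 246--269.

\bibitem[MV17]{MV17}
E.~N. Marcos and Y.~Volkov, \emph{$s$-homogeneous algebras via $s$-homogeneous triples}, arXiv:1711.10664 (2017).

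\bibitem[Pri70]{Priddy70}
S.~B. Priddy, \emph{Koszul resolutions}, Trans. Amer. Math. Soc. \textbf{152} (1970), 39--60.

\bibitem[SL09]{SiLu09}
J.-R. Si and D.-M. Lu, \emph{$A$-infinity structures related to bi-Koszul algebras}, arXiv:0903.4933 (2009).

\end{thebibliography}

\end{document}
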